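\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of local existence of analytic solutions\\
to an incompressible Lagrangian stochastic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bossy, Fontbona, Jabin and Jabir proved short time existence of analytic
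solutions to a one-dimensional kinetic Fokker--Planck equation in which a
pressure keeps the spatial density uniform. We prove their theorem by a single
application of the contraction principle, and we remove its smallness assumption
on the data. The norm is chosen so that Duhamel's formula recovers the
derivative lost in the nonlinear term. The equation is modified away from the
constraint in such a way that incompressibility follows from two integrations
by parts.
\end{abstract}

\centerline{{\bf Keywords} Lagrangian stochastic model; Uniform density constraint;
Analytic solution; Fixed point.}
\smallskip
\centerline{{\bf AMS Subject Classification} 35Q83, 35Q84, 35A10, 82C31.}

\tableofcontents

\section{Introduction}

Fix $\sigma,\beta\in\RR$ and $\alpha\in\{0,1\}$, and write $\TT:=\RR/\ZZ$. This
note is about the following equation for $f(t,x,u)$ on $[0,T]\times\TT\times\RR$:
\begin{equation}\label{eq:VFP}
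\left\{
\begin{aligned}
&\partial_t f+u\,\partial_x f=\frac{\sigma^2}{2}\partial_u^2 f+\beta\,\partial_u(uf)
+\Big(\partial_x P-\alpha\beta\int_\RR v f(t,x,v)\,dv\Big)\partial_u f,\\
&P(t,x)=-\int_\RR u^2f(t,x,u)\,du,\qquad f(0,x,u)=f_0(x,u).
\end{aligned}
\right.
\end{equation}
The role of the pressure $P$ is to maintain the constraints
\begin{equation}\label{eq:constraint}
\int_\RR f\,du=1,\qquad \partial_x\int_\RR uf\,du=0\qquad\text{for all }x\in\TT .
\end{equation}
When $f\ge0$, it describes the law of the position and velocity of a fluid
particle obeying
\begin{equation}\label{eq:SDE}
\left\{
\begin{aligned}
&dX_t=U_t\,dt,\qquad
dU_t=-\partial_xP(t,X_t)\,dt-\beta\big(U_t-\alpha\,\EE(U_t|X_t)\big)dt+\sigma\,dW_t,\\
&\mathrm{law}(X_0,U_0)=f_0\,dx\,du,\qquad \mathrm{law}(X_t)=dx\ \text{ for all }t\in[0,T],
\end{aligned}
\right.
\end{equation}
where $W$ is a Brownian motion. This is a reduced form of Pope's models of
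turbulent flow \cite{Pope}. The difficulty is that $P$ is no smoother in $x$ than
$f$, so that each factor of $\partial_xP\,\partial_uf$ costs one derivative.

Local existence of analytic solutions to \eqref{eq:VFP}--\eqref{eq:constraint} is
due to Bossy, Fontbona, Jabin and Jabir \cite{BFJJ}, who adapted a method of Jabin
and Nouri \cite{JN}; see \cite{AMT} for a recent use of that method. Their proof
conjugates the equation by a weight and applies a maximum principle to each
derivative. The resulting bounds are summed, with the help of several
combinatorial inequalities, in norms built from all the derivatives of an
analytic norm with respect to its radius. One pair of norms gives an invariant
set, another gives a contraction, and a separate analytic uniqueness argument
gives \eqref{eq:constraint}.

For $\sigma=\beta=0$ the model is Brenier's kinetic incompressible Euler equation
\cite{Brenier}. It is ill-posed in Sobolev spaces in general \cite{HKN}, although
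single-bump profiles can be treated there \cite{BG}. The shortest analytic
existence argument that we know for this case is that of Grenier and Nguyen
\cite{GN}, who work in any dimension. They pass to a system for $(f,\nabla f)$,
truncate it in frequency, control a generating series by a differential
inequality of Hopf type, and conclude by compactness. They do not treat
diffusion, friction or the propagation of \eqref{eq:constraint}.
Le Bou\"edec \cite{LB} constructs solutions of the Vlasov equation with a
prescribed density by a Cauchy--Kovalevskaya scheme.

We give a direct proof of the following statement.

\begin{thm}\label{thm:main}
Let $\bar\lambda,C_0>0$, $s>3$ and $m,n\in\NN$. There is $\kappa_1>0$, depending
only on these numbers and on the fixed parameters $\beta,\sigma$, with the
following property. Suppose that $f_0:\TT\times\RR\to\RR$ is of class
$\Cc^\infty$ and that
\begin{itemize}
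\item $f_0$ satisfies \eqref{eq:constraint},
\item $\displaystyle\big\|(1+u^2)^{s/2}\partial_x^l\partial_u^kf_0\big\|_\infty
\le \frac{C_0\,(k+m)!\,(l+n)!}{\bar\lambda^{k+l}}$ for all $k,l\in\NN$,
\item $0<T\le\kappa_1$.
\end{itemize}
Then \eqref{eq:VFP} has a classical solution $f$ of class $\Cc^{1,\infty}$ on
$[0,T]\times\TT\times\RR$, analytic in $(x,u)$, and $f(t)$ satisfies
\eqref{eq:constraint} for every $t\in[0,T]$.
\end{thm}

This contains \cite[Theorem 1.1]{BFJJ}, where $s\ge4$ is an even integer and $C_0$
must lie below a threshold $\kappa_0$.\footnote{The notation of that theorem does
not display the dependence of $\kappa_1$ on $m,n,\beta$, but the formulas in
\cite[Remarks 2.7 and 3.3]{BFJJ} do. The dependence on $m,n$ has to be understood,
since increasing them makes $C_0$ as small as one likes. The parameter $\sigma$ is
absent from those formulas because the terms generated by the weight are written
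there for $\sigma^2=1$. Our $\kappa_1$ is uniform for $\sigma$ in bounded sets.}
Removing the threshold matters, because unit mass forces
$C_0\,m!\,n!\int_\RR(1+u^2)^{-s/2}du\ge1$. We also recover the probabilistic
consequence drawn in \cite{BFJJ}.

\begin{corollary}\label{cor:SDE}
If moreover $f_0\ge0$, then \eqref{eq:SDE} has a solution on $[0,T]$, with $P$ as
in \eqref{eq:VFP}, and $(X_t,U_t)$ has density $f(t)$.
\end{corollary}

The proof of Theorem \ref{thm:main} rests on two observations. The first concerns
the norm. We let the radius of analyticity decrease exponentially, and we take the
supremum in time \emph{before} summing over the order $p$ of differentiation.
Integration in time then gains a factor $T/p$ at each order separately. That is a
full derivative, uniformly in time, and the nonlinear term can be estimated as a
plain product. Shrinking radii are classical \cite{Nirenberg,Nishida}, and the
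majorant series that we start from is essentially that of \cite{JN,BFJJ,GN}.
Placing the supremum inside the sum is a device that we borrow from Duchon and
Robert \cite{DR} and from Chemin and Lerner \cite{CL}.

The second observation concerns the constraint. In the force term we replace $f$
by a function whose density is identically one. The equation for the bulk velocity
then closes, and \eqref{eq:constraint} follows with no estimate at all. This is in
the spirit of Leray's projection, but we have not seen it used for
\eqref{eq:VFP}.

\medskip
Subsection \ref{sec:constraint} introduces the modified equation. Section
\ref{sec:analytic} solves it, for all $\alpha,\beta,\sigma$ at once, and proves
Theorem \ref{thm:main}. The only outside tools used for this are It\^o's formula
for a Gaussian Markov process and Banach's fixed point theorem. Corollary
\ref{cor:SDE} is proved in Section \ref{sec:SDE}.

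\medskip
Our notation is as follows.
\begin{itemize}
\item A function is of class $\Cc^{0,\infty}$ if its derivatives of all orders in
$(x,u)$ exist and are continuous in $(t,x,u)$. It is of class $\Cc^{1,\infty}$ if
its time derivative is also of class $\Cc^{0,\infty}$.
\item For smooth functions $g(x,u)$ and $a(x)$, and for $p\in\NN$,
\[
|g|_p:=\max_{k+l=p}\big\|(1+|u|)^s\,\partial_x^l\partial_u^kg\big\|_\infty,
\qquad |a|_p:=\|\partial_x^pa\|_\infty .
\]
\item The moments of $f$ and the associated force are
\[
\rho_f:=\int_\RR f\,du,\quad V_f:=\int_\RR uf\,du,\quad P_f:=-\int_\RR u^2f\,du,
\quad F_f:=-\partial_xP_f+\alpha\beta V_f .
\]
\item $Lf:=-u\,\partial_xf+\frac{\sigma^2}{2}\partial_u^2f+\beta\,\partial_u(uf)$,
so that \eqref{eq:VFP} reads $\partial_tf=Lf-F_f\,\partial_uf$.
\end{itemize}

\subsection{A modified equation that enforces the constraints}\label{sec:constraint}

In place of \eqref{eq:VFP} we will solve
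\begin{equation}\label{eq:mod}
\partial_tf=Lf-F_f\,\partial_u\tilde f,\qquad f(0)=f_0,
\qquad\text{where }\ \tilde f:=f+(1-\rho_f)f_0 .
\end{equation}

\begin{lemma}\label{lem:constraint}
Let $f$ be a $\Cc^{1,\infty}$ solution of \eqref{eq:mod} with
$\sup_t|f(t)|_p<\infty$ for $p\le2$. If $f_0$ satisfies \eqref{eq:constraint},
then so does $f(t)$ for all $t\in[0,T]$, and $f$ solves \eqref{eq:VFP}.
\end{lemma}

\begin{proof}
Since $\rho_{f_0}=1$, we have $\int_\RR\tilde f\,du=\rho_f+(1-\rho_f)=1$. Every
term of \eqref{eq:mod} is $O((1+|u|)^{1-s})$ uniformly in $(t,x)$, and $s>3$. We
may therefore integrate the equation against $1$ and $u$, exchange derivatives
and integrals, and integrate by parts without boundary terms. This gives
\[
\partial_t\rho_f=-\partial_xV_f,\qquad
\partial_tV_f=\partial_xP_f-\beta V_f+F_f\int_\RR\tilde f\,du=(\alpha-1)\beta V_f .
\]
By the second identity, $V_f(t,x)=e^{(\alpha-1)\beta t}V_{f_0}(x)$, which does not
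depend on $x$. By the first, $\rho_f\equiv1$. Hence $\tilde f=f$.
\end{proof}

\section{Local existence of analytic solutions}\label{sec:analytic}

\subsection{The analytic spaces}

Given $\lambda_0,T>0$, set $\lambda(t):=\lambda_0e^{-2t/T}$ for $t\in[0,T]$. For
$f(t,x,u)$ of class $\Cc^{0,\infty}$, define
\[
[f]_p:=\sup_{0\le t\le T}\frac{\lambda(t)^p}{p!}\,|f(t)|_p,\qquad
\|f\|_0:=\sum_{p\ge0}[f]_p,\qquad \|f\|_1:=\sum_{p\ge0}(p+1)[f]_p .
\]
We use the same notation for functions $a(t,x)$. For $j=0,1$, let $\Hh_j$ be the
space of $\Cc^{0,\infty}$ functions $f$ with $\|f\|_j<\infty$. It is complete: a
Cauchy sequence converges uniformly together with each derivative in $(x,u)$,
and it converges in norm by Fatou's lemma.

\begin{lemma}\label{lem:norms}
Put $\ell:=e^2/\lambda_0$ and $c:=2/(s-3)$. For every $T>0$:
\begin{itemize}
\item[(i)] $\|af\|_0\le\|a\|_0\|f\|_0$;
\item[(ii)] $\|\partial_xf\|_0\le\ell\|f\|_1$ and $\|\partial_uf\|_0\le\ell\|f\|_1$;
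\item[(iii)] $\big\|\int_\RR u^if\,du\big\|_0\le c\|f\|_0$ for $i=0,1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Leibniz's rule and $\binom lj\le\binom pj$ for $l\le p$ give
$|af|_p\le\sum_{j\le p}\binom pj|a|_j|f|_{p-j}$. Hence
$[af]_p\le\sum_{j\le p}[a]_j[f]_{p-j}$, and we sum over $p$.

(ii) Since $\lambda(t)\ge1/\ell$, both $[\partial_xf]_p$ and $[\partial_uf]_p$ are
at most $\ell(p+1)[f]_{p+1}$.

(iii) Differentiate under the integral and use $\int_\RR(1+|u|)^{2-s}du=c$. The
moments are of class $\Cc^{0,\infty}$ by dominated convergence.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:mod}
Let $\lambda_0,A>0$. There are $T_*,R>0$, depending only on
$\lambda_0,A,s,\beta,\sigma$, such that if $0<T\le T_*$ and $f_0$ is a smooth
function with
\begin{equation}\label{eq:data}
\sum_{p\ge0}(p+1)\frac{\lambda_0^p}{p!}\,|f_0|_p\le A,
\end{equation}
then \eqref{eq:mod} has a $\Cc^{1,\infty}$ solution on $[0,T]$ with $\|f\|_1\le R$.
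\end{thm}

We first check that this is enough.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis gives $|f_0|_p\le2^{s/2}C_0\,(p+m+n)!\,\bar\lambda^{-p}$. With
$\lambda_0:=\bar\lambda/2$, the sum in \eqref{eq:data} is at most
\[
A:=2^{s/2}C_0\sum_{p\ge0}\frac{(p+m+n+1)!}{p!\,2^p}=2^{s/2+m+n+2}\,(m+n+1)!\,C_0 .
\]
Take $\kappa_1:=T_*$. The solution given by Theorem \ref{thm:mod} satisfies
$|f(t)|_p\le R\,p!\,\ell^p$ for all $p$ and $t$. It is therefore analytic in
$(x,u)$, and Lemma \ref{lem:constraint} applies to it.
\end{proof}

\subsection{The linear equation}

The semigroup generated by $L$ is explicit. Set
\[
q(t):=\int_0^te^{\beta\tau}d\tau,\qquad
\eta_t:=\sigma\int_0^te^{\beta(t-\tau)}dW_\tau,\qquad
Z_t:=\Big(x-q(t)u-\int_0^t\eta_\tau\,d\tau,\ \ e^{\beta t}u+\eta_t\Big).
\]
Then $Z$ is the Gaussian Markov process started at $(x,u)$ with generator
$-u\partial_x+\beta u\partial_u+\frac{\sigma^2}2\partial_u^2=L-\beta$. We define
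\[
G_tg(x,u):=e^{\beta t}\,\EE\,g(Z_t),\qquad b:=1+|\beta|,\qquad
B:=e^{(s+1)|\beta|}\sup_{0\le t\le1}\EE(1+|\eta_t|)^s\in[1,\infty).
\]

\begin{lemma}\label{lem:semigroup}
Let $g$ be smooth, with $|g|_p<\infty$ for all $p$. For $0\le t\le1$,
\[
|G_tg|_p\le B\,e^{bpt}|g|_p\qquad\text{and}\qquad\partial_tG_tg=LG_tg .
\]
\end{lemma}

\begin{proof}
The inequality
\begin{equation}\label{eq:weight}
1+|u|\le e^{|\beta|}\,\big(1+|e^{\beta t}u+\eta_t|\big)\,(1+|\eta_t|)
\end{equation}
gives the bound for $p=0$. Since $Z_t$ is affine in $(x,u)$,
\[
\partial_x^l\partial_u^kG_tg
=G_t\,\partial_x^l\big(e^{\beta t}\partial_u-q(t)\partial_x\big)^kg .
\]
The bound for general $p$ follows, because
$e^{\beta t}+q(t)\le e^{|\beta|t}(1+t)\le e^{bt}$.

It\^o's formula gives $G_tg=g+\int_0^tG_\tau Lg\,d\tau$, where $Lg$ is bounded and
continuous. So $G_tg$ is continuously differentiable in $t$, with derivative $Lg$
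at $t=0$. Apply this to $G_tg$ in place of $g$. As
$G_{t+\varepsilon}g=G_\varepsilon G_tg$ by the Markov property, we obtain
$\partial_tG_tg=LG_tg$.
\end{proof}

The next estimate is the one that recovers the lost derivative.

\begin{prop}\label{prop:linear}
Let $T\le1/b$, let $f_0$ satisfy \eqref{eq:data}, and let $h\in\Hh_0$. Then
\begin{equation}\label{eq:Duhamel}
f(t):=G_tf_0+\int_0^tG_{t-\tau}h(\tau)\,d\tau
\end{equation}
is a $\Cc^{1,\infty}$ solution of $\partial_tf=Lf+h$, $f(0)=f_0$, and
\begin{equation}\label{eq:gain}
\|f\|_1\le BA+2BT\,\|h\|_0 .
\end{equation}
If $f_0=0$, this holds with $A=0$.
\end{prop}

\begin{proof}
By dominated convergence, $G_{t-\tau}h(\tau)$ and its derivatives in $(x,u)$ are
continuous in $(t,\tau,x,u)$ for $\tau\le t$. By Lemma \ref{lem:semigroup}, its
derivative in $t$ is $LG_{t-\tau}h(\tau)$. The same is true of $G_tf_0$. We may
thus differentiate \eqref{eq:Duhamel}, which proves the first claim.

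Since $b\le1/T$, we have $\lambda(t)e^{b(t-\tau)}\le\lambda(\tau)e^{-(t-\tau)/T}$
for $\tau\le t$. Lemma \ref{lem:semigroup} then yields
\[
\frac{\lambda(t)^p}{p!}|f(t)|_p\le B\,\frac{\lambda_0^p}{p!}|f_0|_p
+B\,[h]_p\int_0^te^{-p(t-\tau)/T}d\tau .
\]
The integral is at most $T/\max(1,p)\le2T/(p+1)$. Take the supremum over $t$,
multiply by $p+1$ and sum over $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mod}: the fixed point}

Let $R:=2BA$, and let $\mathcal B$ be the closed ball of radius $R$ about $0$ in
$\Hh_1$. Regarded as constant in time, $f_0$ satisfies $\|f_0\|_1\le A\le R$. The
nonlinear term of \eqref{eq:mod} is $N(f):=F_f\,\partial_u\tilde f$. Its first
factor is linear in $f$, and its second factor
$\partial_u\tilde f=\partial_uf+\partial_uf_0-\rho_f\,\partial_uf_0$ is affine.
For $f,g\in\mathcal B$, Lemma \ref{lem:norms} gives
\begin{align*}
\|F_f-F_g\|_0&\le c(\ell+|\beta|)\,\|f-g\|_1, &
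\|F_g\|_0&\le c(\ell+|\beta|)R,\\
\|\partial_u\tilde f-\partial_u\tilde g\|_0&\le\ell(1+cA)\,\|f-g\|_1, &
\|\partial_u\tilde f\|_0&\le\ell(2+cA)R .
\end{align*}
Writing $N(f)-N(g)=(F_f-F_g)\,\partial_u\tilde f
+F_g\,(\partial_u\tilde f-\partial_u\tilde g)$ and using Lemma
\ref{lem:norms}(i), we get
\[
\|N(f)-N(g)\|_0\le\Lambda\|f-g\|_1,\qquad
\Lambda:=c\,\ell\,(\ell+|\beta|)(3+2cA)R .
\]
The constant $\Lambda$ does not depend on $T$, and $N(0)=0$. Now let
\[
T\le T_*:=\min\Big\{\frac1b,\ \frac1{4B\Lambda}\Big\},\qquad
\Phi(f)(t):=G_tf_0-\int_0^tG_{t-\tau}N(f)(\tau)\,d\tau .
\]
By \eqref{eq:gain}, for $f,g\in\mathcal B$,
\[
\|\Phi(f)\|_1\le BA+2BT\Lambda R\le R,\qquad
\|\Phi(f)-\Phi(g)\|_1\le2BT\Lambda\|f-g\|_1\le\tfrac12\|f-g\|_1 .
\]
Thus $\Phi$ is a contraction of $\mathcal B$. By Proposition \ref{prop:linear}, its
fixed point is a $\Cc^{1,\infty}$ solution of \eqref{eq:mod}. \qed

\medskip
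The proof of Theorem \ref{thm:main} is now complete.

\begin{remark}
The same estimates cover the additional features of
\cite[Theorems 2.5 and 3.1]{BFJJ}.
\begin{itemize}
\item[a)] \emph{Unconstrained data.} The bounds on $N$ remain true with $f$ in
place of $\tilde f$. Hence \eqref{eq:VFP} has a local analytic solution for every
datum satisfying \eqref{eq:data}. Periodicity in $x$ has not been used.

\item[b)] \emph{Uniqueness.} Let $f,g$ be $\Cc^{1,\infty}$ solutions of
\eqref{eq:VFP} with the same datum and with
$|f(t)|_p,|g(t)|_p\le Cp!\,r^{-p}$ for all $p,t$ and some $C,r>0$. It\^o's formula
for $\tau\mapsto e^{\beta\tau}f(t-\tau,Z_\tau)$ shows that $f$ satisfies
\eqref{eq:Duhamel} with $h=-F_f\partial_uf$, and likewise for $g$. With
$\lambda_0=r/2$ we have $\|f\|_1,\|g\|_1\le4C$ on any time interval. So
$\|f-g\|_1\le C'T\|f-g\|_1$ for $T\le1/b$, with $C'$ independent of $T$. Hence
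$f=g$ on a short interval and, by repetition, everywhere.

\item[c)] \emph{Other weights.} One may replace $(1+|u|)^s$ by any positive
$\Cc^1$ weight $\omega$ such that $(1+u^2)/\omega$ is integrable, $\omega'/\omega$
is bounded and, if $\beta\ne0$, $u\omega'/\omega$ is bounded. The first condition
takes the place of $s>3$. The others give
$\omega(u)\le Ce^{C|\eta_t|}\omega(e^{\beta t}u+\eta_t)$ for $t\le1$, which takes
the place of \eqref{eq:weight}.
\end{itemize}
\end{remark}

\section{The incompressible Langevin equation}\label{sec:SDE}

\begin{proof}[Proof of Corollary \ref{cor:SDE}]
Let $f$ be given by Theorem \ref{thm:main}. The force $F_f$ is of class
$\Cc^{0,\infty}$, with bounded derivatives in $x$. Therefore
\[
dX_t=U_t\,dt,\qquad dU_t=\big(F_f(t,X_t)-\beta U_t\big)dt+\sigma\,dW_t
\]
has a unique strong solution with initial law $f_0\,dx\,du$. Fix $t_1\le T$ and
$\varphi\in\Cc_c^\infty(\TT\times\RR)$. Let $\psi(t,x,u)$ be the expectation of
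$\varphi(X_{t_1},U_{t_1})$ for the solution started from $(x,u)$ at time
$t\le t_1$. The noise is additive and the drift has bounded derivatives, so
Gronwall's lemma shows that $\psi$ has bounded derivatives in $(x,u)$. Moreover
$\psi$ is a classical solution of Kolmogorov's backward equation
\cite[Chapter 5, Section 6]{Friedman},
\[
\partial_t\psi+u\,\partial_x\psi+(F_f-\beta u)\,\partial_u\psi
+\frac{\sigma^2}2\partial_u^2\psi=0 .
\]
Integrating by parts and using \eqref{eq:VFP}, we find that
$\iint\psi f\,dx\,du$ is constant in time. Thus
\[
\iint\varphi\,f(t_1)\,dx\,du=\iint\psi(0)\,f_0\,dx\,du=\EE\,\varphi(X_{t_1},U_{t_1}),
\]
and $(X_t,U_t)$ has density $f(t)$ for every $t$. By \eqref{eq:constraint}, $X_t$
is uniform on $\TT$ and $\EE(U_t|X_t)=V_f(t,X_t)$. Hence $(X,U)$ solves
\eqref{eq:SDE}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMT} N.~J. Alves, P.~Markowich and A.~E. Tzavaras.
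Local analytic well-posedness for one-dimensional Vlasov--Dirac--Benney-type
equations. arXiv:2412.04581.

\bibitem{BG} D.~Bian and E.~Grenier.
On the quasineutral limit of the Vlasov--Poisson system. arXiv:2612.33960.

\bibitem{BFJJ} M.~Bossy, J.~Fontbona, P.-E. Jabin and J.-F. Jabir.
Local existence of analytical solutions to an incompressible Lagrangian
stochastic model in a periodic domain.
\emph{Comm. Partial Differential Equations}, 38(7):1141--1182, 2013.
Statement numbers refer to arXiv:1204.6056.

\bibitem{Brenier} Y.~Brenier.
A Vlasov--Poisson type formulation of the Euler equations for perfect
incompressible fluids. Rapport de recherche INRIA, 1989.

\bibitem{CL} J.-Y. Chemin and N.~Lerner.
Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes.
\emph{J. Differential Equations}, 121:314--328, 1995.

\bibitem{DR} J.~Duchon and R.~Robert.
Global vortex sheet solutions of Euler equations in the plane.
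\emph{J. Differential Equations}, 73:215--224, 1988.

\bibitem{Friedman} A.~Friedman.
\emph{Stochastic Differential Equations and Applications}. Dover, 2006.

\bibitem{GN} E.~Grenier and T.~T. Nguyen.
Generator functions and their applications. arXiv:1912.00896.

\bibitem{HKN} D.~Han-Kwan and T.~T. Nguyen.
Ill-posedness of the hydrostatic Euler and singular Vlasov equations.
\emph{Arch. Ration. Mech. Anal.}, 221(3):1317--1344, 2016.

\bibitem{JN} P.-E. Jabin and A.~Nouri.
Analytic solutions to a strongly nonlinear Vlasov equation.
\emph{C. R. Math. Acad. Sci. Paris}, 349(9--10):541--546, 2011.

\bibitem{LB} S.~Le Bou\"edec.
On the invertibility of the potential-density mapping for the Vlasov--Poisson
system in analytic spaces. arXiv:2609.08586.

\bibitem{Nirenberg} L.~Nirenberg.
An abstract form of the nonlinear Cauchy--Kowalewski theorem.
\emph{J. Differential Geometry}, 6:561--576, 1972.

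\bibitem{Nishida} T.~Nishida.
A note on a theorem of Nirenberg.
\emph{J. Differential Geometry}, 12:629--633, 1977.

\bibitem{Pope} S.~B. Pope.
Lagrangian PDF methods for turbulent flows.
\emph{Annu. Rev. Fluid Mech.}, 26:23--63, 1994.

\end{thebibliography}
\end{document}
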